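\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of an integral estimate involving Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent On a compact Riemannian manifold $M$ with nonnegative Ricci curvature and strictly mean convex boundary, El Chami, Ginoux and Habib obtained a sharp lower bound, in terms of Bessel functions, for the quotient $\int_{\partial M}f\,d\mu_g\big/\int_Mf\,d\mu_g$ of a positive function with $\Delta f\leq\lambda f$. We give a short proof of their theorem in which the torsion function replaces the distance to the boundary. The estimate, its equality case and its sharpness on balls all come from one application of Green's formula to smooth functions.
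\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} (2020): 53C21, 53C24, 35P15, 35B50, 33C10.}

\noindent{\small{\it Keywords}: Bessel functions, Torsion function, Bochner formula, Maximum principle.}

\section{Introduction}

Throughout this note, $(M^n,g)$ is a compact connected Riemannian manifold of dimension $n\geq2$ whose boundary $\partial M$ is smooth and nonempty. We write $\Delta=-\mathrm{tr}\,\nabla^2$ for the Laplacian, $\nu$ for the inward unit normal and $H=\frac1{n-1}\mathrm{tr}(-\nabla\nu)$ for the mean curvature of $\partial M$. Assuming $\Ric\geq0$ and $H\geq H_0>0$, F.~El Chami, N.~Ginoux and G.~Habib \cite[Thm. 3.1]{EGH} bounded $\int_{\partial M}f\,d\mu_g$ from below by an explicit multiple of $\int_Mf\,d\mu_g$, for every positive $f$ with $\Delta f\leq\lambda f$, and showed that equality forces $M$ to be a Euclidean ball. From this they derived eigenvalue bounds for the Dirichlet and Robin Laplacians and for the Yamabe and Dirac operators. Our purpose is to give a simpler proof of the whole statement, which is Theorem \ref{thm:main} below.

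\medskip

Like the related estimates of P.~Guerini and A.~Savo \cite[Thm. 3.1]{GS} and of S.~Raulot and A.~Savo \cite[Thm. 10]{RS}, the proof in \cite{EGH} is built on the distance $\rho$ to the boundary. Savo's mean value lemma \cite{S1} and the Heintze-Karcher comparison \cite{HK} give a distributional differential inequality for $r\mapsto\int_{\{\rho>r\}}f\,d\mu_g$. This function is compared with the solution of a singular equation, whose first zero is studied separately for even and odd $n$. The equality case rests on A.~Kasue's rigidity theorem for the inner radius \cite[Thm. A]{K1}. For eigenvalue comparisons there is a more direct method, used by Kasue \cite{K2} and Savo \cite{S2}, which inserts a function of $\rho$ into Green's formula. It still depends on the structure of the cut locus, on the comparison theorem for the measure $\Delta\rho$ and, for equality, on a rigidity theorem.

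\medskip

None of these tools is needed here. On a Euclidean ball, the radial solution of $\Delta f=\lambda f$ is a power series $\Phi$ in $\frac12|x|^2$, and the hypothesis on $\lambda$ makes $\Phi$ decreasing and convex. On $M$ we replace $\frac12|x|^2$ by a smooth solution $w$ of $\Delta w=-n$ which is constant on $\partial M$. The curvature assumptions give $|\nabla w|^2\leq2w$ in a few lines (Lemma \ref{lem:gradient}). Green's formula for $f$ and $\Phi(w)$ minus its boundary value is then an identity, \eqref{eq:identity}, whose error terms are nonnegative. The argument is the same for all $n$ and all admissible $\lambda$.

\medskip

The ingredients are classical, and our contribution is to combine them into a proof of this theorem. Up to normalization, $w$ is the torsion function and $2w-|\nabla w|^2$ is the $P$-function of L.~E.~Payne \cite{P1} and H.~F.~Weinberger \cite{We}. Lemma \ref{lem:gradient} is the standard use of that function, see R.~Sperb's book \cite{Sp1}; both computations in its proof appear, for Euclidean domains, in \cite[Sec. 2]{MP}. The characterization of balls by $\nabla^2w=g$ is familiar from R.~C.~Reilly's work \cite{Re}. We reprove both facts. Pairing a subharmonic function with the torsion function, which corresponds to $\lambda=0$, is the usual way to prove Hermite-Hadamard inequalities \cite{LS}, \cite[Sec. 3.2]{Be}. Finally, the idea of obtaining supersolutions by composing a one-dimensional or radial profile with the torsion function is due to Payne \cite{P2} and Sperb \cite{Sp2} (the latter is quoted from memory).

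\medskip

Section \ref{s:prelim} contains the two lemmas on $w$, and Section \ref{s:main} the proof of the theorem. The properties of $\Phi$ are checked in the appendix.

\section{Preliminaries}\label{s:prelim}

We use four textbook facts. The Dirichlet problem for $\Delta$ with smooth data has a unique solution, which is smooth up to the boundary. A smooth function $u$ with $\Delta u\geq0$ attains its minimum on $\partial M$. Lastly, smooth functions $f$ and $u$ satisfy the formulas of Bochner and Green:
\begin{gather*}
-\tfrac12\Delta|\nabla u|^2=|\nabla^2u|^2-\langle\nabla\Delta u,\nabla u\rangle+\Ric(\nabla u,\nabla u),\\
\int_M(f\Delta u-u\Delta f)\,d\mu_g=\int_{\partial M}(f\partial_\nu u-u\partial_\nu f)\,d\mu_g.
\end{gather*}

In this section we assume $\Ric\geq0$ and $H\geq H_0>0$. Put $R:=1/H_0$ and $b:=R^2/2$, and define $w$ and $Q$ by
\[
\Delta w=-n\ \text{ on }M,\qquad w=b\ \text{ on }\partial M,\qquad Q:=2w-|\nabla w|^2.
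\]
Since $\mathrm{tr}\,\nabla^2w=n>0$, the function $w$ has no interior maximum. Hence $w<b$ in the interior of $M$, and $\nabla w=-|\nabla w|\,\nu$ along $\partial M$. On the Euclidean ball of radius $R$ we have $w=\frac12|x|^2$ and $Q=0$.

\begin{lem}\label{lem:gradient}
We have $Q\geq0$ on $M$. In particular, $0\leq w\leq b$ and $|\nabla w|\leq R$.
\end{lem}

{\noindent\it Proof.} As $\mathrm{tr}\,\nabla^2w=n$, Bochner's formula gives
\begin{equation}\label{eq:bochner}
\tfrac12\Delta Q=-n+|\nabla^2w|^2+\Ric(\nabla w,\nabla w)=|\nabla^2w-g|^2+\Ric(\nabla w,\nabla w)\geq0.
\end{equation}
So $Q$ attains its minimum at some $q\in\partial M$, and $\partial_\nu Q(q)\geq0$. Along $\partial M$, write $s:=|\nabla w|$. Since $\nabla w=-s\nu$ there, the trace of $\nabla^2w$ on $T\partial M$ is $(n-1)Hs$, and thus $\nabla^2w(\nu,\nu)=n-(n-1)Hs$. Therefore
\[
\partial_\nu Q=-2s+2s\,\nabla^2w(\nu,\nu)=2(n-1)\,s\,(1-Hs).
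\]
At $q$ this forces $s=0$ or $Hs\leq1$. In both cases $s(q)\leq R$, so $\min_MQ=R^2-s(q)^2\geq0$.
\hfill$\square$

\begin{lem}\label{lem:ball}
If $Q=0$ on $M$, then $M$ is isometric to the Euclidean ball of radius $R$.
\end{lem}

{\noindent\it Proof.} By \eqref{eq:bochner}, $\nabla^2w=g$. Let $p$ be a minimum point of $w$. It is interior, so $\nabla w(p)=0$. Along a unit speed geodesic $\gamma$ issuing from $p$, the field $\nabla w-t\gamma'$ is parallel and vanishes at $t=0$. Together with $Q=0$, this gives
\begin{equation}\label{eq:radial}
\nabla w(\gamma(t))=t\gamma'(t),\qquad w(\gamma(t))=t^2/2.
\end{equation}
Since $M$ is compact and $\partial M=\{w=b\}$, each such geodesic runs in the interior until it reaches $\partial M$ at time $R$. Thus $\exp_p$ is defined on the closed ball $B\subset T_pM$ of radius $R$, and $\exp_p^{-1}(\partial M)=\partial B$. It is injective because, by \eqref{eq:radial}, the point $\gamma(t)$ determines $t$ and, when $t>0$, also $\gamma'(t)$ and hence $\gamma$.

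Take orthonormal coordinates on $T_pM$ and let $h:=\exp_p^*g$. By \eqref{eq:radial}, $\exp_p$ carries $X:=\sum_ix^i\partial_i$ to $\nabla w$. The Lie derivative $L_{\nabla w}g=2\nabla^2w$ equals $2g$, so $L_Xh=2h$, that is, $X(h_{ij})=0$. The $h_{ij}$ are therefore constant along rays, and $h_{ij}=h_{ij}(0)=\delta_{ij}$. So $\exp_p$ is an injective local isometry. The image of the open ball is open and closed in the interior of $M$, which is connected. The compact set $\exp_p(B)$ thus contains the interior, and is all of $M$.
\hfill$\square$

\section{The estimate for the Laplacian on functions}\label{s:main}

Below, $J_\mu$ is the Bessel function of the first kind of order $\mu$, and $j_{\mu,1}$ is its first positive zero.

\begin{thm}[El Chami, Ginoux and Habib \cite{EGH}]\label{thm:main}
Suppose that $\Ric\geq0$ on $M$ and $H\geq H_0>0$ on $\partial M$, and let $\lambda>0$ satisfy $\frac{\sqrt\lambda}{H_0}<j_{\frac n2,1}$. Then every positive smooth function $f$ with $\Delta f\leq\lambda f$ satisfies
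\begin{equation}\label{eq:main}
\int_{\partial M}f\,d\mu_g\geq\sqrt\lambda\,\frac{J_{\frac n2-1}\big(\frac{\sqrt\lambda}{H_0}\big)}{J_{\frac n2}\big(\frac{\sqrt\lambda}{H_0}\big)}\int_Mf\,d\mu_g.
\end{equation}
Equality implies that $M$ is isometric to the ball of radius $\frac1{H_0}$ in $\R^n$. Conversely, on that ball, equality holds for every smooth solution of $\Delta f=\lambda f$, whatever its sign.
\end{thm}

{\noindent\it Proof.} Let $R$, $b$, $w$ and $Q$ be as in Section \ref{s:prelim}, and consider the entire function
\[
\Phi(t):=\sum_{k\geq0}\frac{(-\lambda t/2)^k}{k!\,\Gamma(k+\frac n2)}.
\]
It has the following properties, which are verified in the appendix:
\begin{gather}
2t\Phi''+n\Phi'+\lambda\Phi=0,\label{eq:ode}\\
\Phi'<0<\Phi''\quad\text{on }[0,b],\label{eq:signs}\\
\frac{\lambda\Phi(b)}{R\,|\Phi'(b)|}=\sqrt\lambda\,\frac{J_{\frac n2-1}(\sqrt\lambda R)}{J_{\frac n2}(\sqrt\lambda R)}.\label{eq:ratio}
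\end{gather}
Set $u:=\Phi(w)-\Phi(b)$. This function is smooth, and it is nonnegative by \eqref{eq:signs} since $0\leq w\leq b$. Along $\partial M$ we have $u=0$ and $\partial_\nu u=|\Phi'(b)|\,|\nabla w|$. The chain rule and \eqref{eq:ode} give
\[
\Delta u=-n\Phi'(w)-\Phi''(w)|\nabla w|^2=\lambda\Phi(w)+\Phi''(w)Q=\lambda u+\lambda\Phi(b)+\Phi''(w)Q.
\]
For any smooth $f$, Green's formula therefore reads
\begin{equation}\label{eq:identity}
|\Phi'(b)|\int_{\partial M}f\,|\nabla w|\,d\mu_g-\lambda\Phi(b)\int_Mf\,d\mu_g
=\int_Mu\,(\lambda f-\Delta f)\,d\mu_g+\int_Mf\,\Phi''(w)\,Q\,d\mu_g.
\end{equation}
If $f>0$ and $\Delta f\leq\lambda f$, both integrands on the right are nonnegative, by Lemma \ref{lem:gradient} and \eqref{eq:signs}. Since $|\nabla w|\leq R$, we obtain
\[
R\,|\Phi'(b)|\int_{\partial M}f\,d\mu_g\geq\lambda\Phi(b)\int_Mf\,d\mu_g,
\]
which is \eqref{eq:main} by \eqref{eq:ratio}.

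If equality holds, the last integral in \eqref{eq:identity} vanishes. As $f\Phi''(w)>0$, this means $Q=0$, and $M$ is the ball of radius $R$ by Lemma \ref{lem:ball}. Conversely, on that ball we have $Q=0$ on $M$ and $|\nabla w|=R$ on $\partial M$. When $\Delta f=\lambda f$, the right-hand side of \eqref{eq:identity} is then zero, which gives equality in \eqref{eq:main}.
\hfill$\square$

\begin{remark}\label{rem:nonneg}
{\rm In applications, $f$ may have zeros, for instance when it is the squared norm of an eigenspinor. The theorem remains true for $f\geq0$ not identically zero. The proof of \eqref{eq:main} is unchanged. In case of equality, $Q$ vanishes on the nonempty open set $\{f>0\}$, hence everywhere by \eqref{eq:bochner} and the strong maximum principle.}
\end{remark}

As in \cite{EGH}, one deduces Kasue's bound \cite{K2} for the Dirichlet Laplacian, now without any use of the distance to the boundary.

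\begin{cor}
If $\Ric\geq0$ and $H\geq H_0>0$, the first Dirichlet eigenvalue $\lambda$ of $M$ is at least $H_0^2j_{\frac n2-1,1}^2$, with equality only for the Euclidean ball of radius $\frac1{H_0}$.
\end{cor}

{\noindent\it Proof.} Suppose $\sqrt\lambda\leq H_0j_{\frac n2-1,1}$. Since $j_{\frac n2-1,1}<j_{\frac n2,1}$, Remark \ref{rem:nonneg} lets us apply \eqref{eq:main} to a nonnegative first eigenfunction. The left-hand side is zero and the right-hand side is nonnegative, so both vanish. Hence $\sqrt\lambda=H_0j_{\frac n2-1,1}$ and $M$ is the ball.
\hfill$\square$

\section{Appendix}

We check \eqref{eq:ode}, \eqref{eq:signs} and \eqref{eq:ratio}. The Taylor coefficients $c_k$ of $\Phi$ satisfy $(k+1)(2k+n)c_{k+1}+\lambda c_k=0$, which is \eqref{eq:ode}. Next, for $\mu\geq0$ one has by definition
\[
J_\mu(x)=\Big(\frac x2\Big)^{\mu}\sum_{k\geq0}\frac{(-x^2/4)^k}{k!\,\Gamma(k+\mu+1)}.
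\]
Differentiating $\Phi$ term by term $m$ times, we find
\begin{equation}\label{eq:derivatives}
\Phi^{(m)}(t)=\Big(-\frac\lambda2\Big)^m\Big(\frac2x\Big)^{\frac n2-1+m}J_{\frac n2-1+m}(x),\qquad x=\sqrt{2\lambda t},
\end{equation}
where $(2/x)^\mu J_\mu(x)$ takes the positive value $1/\Gamma(\mu+1)$ at $x=0$. The function $J_\mu$ is positive on $]0,j_{\mu,1}[$, and the series gives $(x^{\mu+1}J_{\mu+1})'=x^{\mu+1}J_\mu$. So $J_{\mu+1}$ is positive on $]0,j_{\mu,1}]$, that is, $j_{\mu,1}<j_{\mu+1,1}$. For $t\in[0,b]$ we thus have $x\leq\sqrt\lambda R<j_{\frac n2,1}<j_{\frac n2+1,1}$, and the cases $m=1,2$ of \eqref{eq:derivatives} give \eqref{eq:signs}. The cases $m=0,1$ at $t=b$, where $x=\sqrt\lambda R$, give \eqref{eq:ratio}.

\end{document}
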